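\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand\R{\mathbb R}
\newcommand\1{\mathbf 1}
\newcommand\p{\mathbf p}
\newcommand\q{\mathbf q}
\newcommand\e{\mathbf e}
\newcommand\PP{\mathcal P}
\newcommand\TT{\mathcal T}
\newcommand\FF{\mathcal F}

\begin{document}

\title[Optimal extrapolation of well posedness]{Optimal extrapolation of well posedness for higher order elliptic systems with rough coefficients}
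\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inhomogeneous Dirichlet and Neumann problems for divergence form systems of order $2m$ with bounded measurable coefficients in a Lipschitz domain, with boundary data in Besov spaces. We show that compatible well posedness on a set of exponents $(s,1/p)$ implies well posedness on an explicit hull of that set. For two ordered points the hull contains a closed parallelogram. This enlarges the conclusion of an extrapolation theorem of Barton, and removes both its hypothesis on subdomains and its restrictions on the exponents.

We also show that the hull is optimal, in every dimension and for every order. When the hull contains the energy exponent, the examples are real and pointwise elliptic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\ge2$ and $n=d-1$. Throughout, $\Omega\subset\R^d$ is a Lipschitz domain with connected boundary. It may be bounded, the exterior of a bounded domain, or the region above a graph. We study operators
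\begin{equation*}
(Lu)_j=\sum_{k=1}^N\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A^{jk}_{\alpha\beta}\,\partial^\beta u_k)
\end{equation*}
with bounded measurable coefficients $A$, in the framework of \cite{Bar16a,Bar16b,Bar17}. The data $H$ in the equation $Lu=\Div_mH$, and the gradient $\nabla^mu$, are measured by
\begin{equation*}
\|H\|_{L^{p,s}_{av}(\Omega)}=\biggl(\int_\Omega\biggl(\fint_{B(x,\dist(x,\partial\Omega)/2)}|H|^2\biggr)^{p/2}\dist(x,\partial\Omega)^{p-1-ps}\,dx\biggr)^{1/p},
\end{equation*}
with the usual change if $p=\infty$. The point $\p=(s,1/p)$ ranges over
\begin{equation*}
\PP=\{(s,1/p):0<s<1,\ n/(n+s)<p\le\infty\}.
\end{equation*}
The \emph{energy point} $\e=(1/2,1/2)$ corresponds to $L^2(\Omega)$.

The associated Dirichlet and Neumann data lie in the Besov type spaces $\dot W\!A^p_{m-1,s}(\partial\Omega)$ and $\dot N\!A^p_{m-1,s-1}(\partial\Omega)$. By the extension theorems of \cite{Bar16b}, each Dirichlet datum equals $\Tr\nabla^{m-1}v$ for some $v$ with $\nabla^mv\in L^{p,s}_{av}(\Omega)$, and each Neumann datum is the boundary value of a divergence free array in $L^{p,s}_{av}(\Omega)$, with control of the norms. Well posedness for general boundary data is therefore equivalent to well posedness for zero boundary data, and we treat only the latter.

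Let $\TT$ be the set of $\varphi\in C^\infty(\R^d)$ for which $\nabla^m\varphi$ has compact support. The \emph{Neumann problem} asks for $u$ with $\nabla^mu\in L^{p,s}_{av}(\Omega)$ and
\begin{equation}\label{eqn:weak}
\langle\nabla^m\varphi,A\nabla^mu-H\rangle_\Omega=0\quad\text{for all }\varphi\in\TT.
\end{equation}
In the \emph{Dirichlet problem} we also require $\Tr\nabla^{m-1}u=0$, and we restrict $\TT$ to functions supported in $\Omega$. These are the formulations of \cite{Bar17}, except that in the exterior Dirichlet problem our test functions may be nonzero polynomials near infinity. This does not affect the comparison below; see Remark~\ref{rmk:exterior}. We fix one of the two boundary conditions and speak of ``the problem.''

The problem is \emph{well posed at} $\p$ if each $H\in L^{p,s}_{av}(\Omega)$ determines exactly one $\nabla^mu$, and $\|\nabla^mu\|_{L^{p,s}_{av}}\le C\|H\|_{L^{p,s}_{av}}$. It is \emph{compatibly well posed on} $F\subset\PP$ if it is well posed at each point of $F$, and the solutions agree whenever $H$ lies in two of the corresponding spaces.

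Barton \cite[Theorem~1.8]{Bar17} proved the following for elliptic $L$. Assume well posedness at $(\sigma_-,1/q_-)$ and $(\sigma_+,1/q_+)$, compatibly if $\Omega$ is unbounded, where $1<q_-\le2$, $\sigma_--n/q_-<1-n$ and $1<q_+<\infty$. Assume also an a priori estimate at a suitable third point $(\widetilde\sigma_+,1/\widetilde q_+)$, with $\widetilde\sigma_+\le\sigma_+$ and $1<\widetilde q_+\le2$, in \emph{every} bounded simply connected Lipschitz domain whose Lipschitz constant is at most some number larger than that of~$\Omega$. Then the problem is well posed in the triangle
\begin{equation}\label{eqn:triangle}
\sigma_-<s<\widetilde\sigma_+,\qquad p\le1,\qquad \sigma_--n/q_-<s-n/p.
\end{equation}

We will show that only the hypotheses in $\Omega$ itself are needed, and we will find the full range that they imply. For $\p=(s,1/p)$ write $s(\p)=s$ and $\omega(\p)=s-n/p$. Write $\p\preceq\q$ if $s(\p)\le s(\q)$ and $\omega(\p)\le\omega(\q)$, and $\p\prec\q$ if both inequalities are strict. Let
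\begin{equation*}
\p^\flat=\p\quad\text{if }p\ge1,\qquad \p^\flat=(s+n-n/p,\,1)\quad\text{if }p<1.
\end{equation*}
For $F\subset\PP$ let $F^\flat=\{\p^\flat:\p\in F\}$, and define the \emph{hull} of $F$ by
\begin{equation*}
\widehat F=\{\p\in\PP:\q_-\preceq\p\preceq\q_+\text{ for some }\q_-\in\conv F^\flat,\ \q_+\in\conv F\}.
\end{equation*}
Since $\p^\flat\preceq\p$, the hull contains $\conv F$. Our main result is as follows.

\begin{thm}\label{thm:main}
Let $A$ be bounded and measurable. If the Dirichlet or Neumann problem is compatibly well posed on $F\subset\PP$, then it is compatibly well posed on a relatively open subset of $\PP$ containing $\widehat F$.

In particular, let $\q_\pm=(\sigma_\pm,1/q_\pm)\in\PP$ with $\q_-\preceq\q_+$. Suppose that the problem is well posed at $\q_-$ and $\q_+$, compatibly if $\Omega$ is unbounded. Then it is well posed for all $s$ and all $0<p\le\infty$ such that
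\begin{equation}\label{eqn:parallelogram}
\sigma_-\le s\le\sigma_+,\qquad \sigma_--\frac n{q_-}\le s-\frac np\le\sigma_+-\frac n{q_+}.
\end{equation}
\end{thm}

The parallelogram \eqref{eqn:parallelogram} contains the triangle \eqref{eqn:triangle} and its edges. In general it also contains many points with $p>1$ that interpolation with the triangle does not reach. Ellipticity is not assumed. The next theorem shows that $\widehat F$ cannot be enlarged.

\begin{thm}\label{thm:sharp}
Let $d\ge2$, $m\ge1$ and $\Omega=\R^d_+$, and fix either boundary condition. Let $F$ and $F_1$ be nonempty compact subsets of $\PP$ with $F_1\cap\widehat F=\emptyset$. Then there are $N$ and bounded coefficients $A$ for which the problem is compatibly well posed on $\widehat F$ and is not well posed at any point of $F_1$.

If $\e\in\widehat F$, then $A$ may be chosen real, with $\re\langle\xi,A(x)\xi\rangle\ge\lambda|\xi|^2$ for some $\lambda>0$ and all $x$ and $\xi$.
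\end{thm}

Elliptic problems are always well posed at $\e$, which explains the condition in the last sentence. Thus Theorem~\ref{thm:main} is optimal for bounded coefficients, and it is also optimal for elliptic coefficients and solutions compatible with the energy solutions. The size $N$ of our examples depends on $F$ and $F_1$, and we make no claim of optimality for fixed $N$. Compatibility is known to be a real restriction \cite{Axe10}, and Remark~\ref{rmk:compatible} shows that it cannot be omitted from Theorem~\ref{thm:main}.

The proof in \cite{Bar17} follows \cite{DK90,PV92} and solves auxiliary problems in subdomains. We instead regard the solution operator as a matrix indexed by Whitney cubes, and commute it $d$ times with a cutoff function. Several ingredients are borrowed. Almost diagonal matrices come from Frazier and Jawerth \cite{FJ90}. Commutators are a standard way to prove decay of inverse matrices; see \cite{Jaf90,GK10}. Lemma~\ref{lem:open} is a stability result of the kind proved in \cite{Sne74,KM98}. The model behind Theorem~\ref{thm:sharp} is a shift between dyadic scales, as in the examples of Tchamitchian and Lemari\'e of Calder\'on--Zygmund operators that are invertible on $L^2$ but not on $L^p$; see \cite{Mey92,MC97}. The additional work here is to realize such a shift by a differential operator.

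We next describe related results. Well posedness with $p\le1$ was proved for the Laplacian in \cite{MM04}. Second order operators with transversally independent coefficients are treated in \cite{BM16,AA18}. Auscher and Mourgoglou \cite{AM14} extrapolate at integer smoothness under De Giorgi--Nash hypotheses. For second order systems, Shen extrapolates the $L^p$ Dirichlet problem in the constant coefficient case \cite{She18}, and characterizes weighted $L^2$ estimates for rough coefficients by reverse H\"older inequalities \cite{She20}.

The closest recent work is that of Barton, Mayboroda and Pacati \cite{BMP26a,BMP26b}. They extrapolate well posedness of the Dirichlet problem in the present scale of spaces, in domains much rougher than ours and with no hypothesis on subdomains. Their results concern real scalar second order equations, and their proofs use harmonic measure and the maximum principle. Neither tool is available for systems.

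\subsection{New well posedness results derived from Theorem~\ref{thm:main}}

Let $\Omega$ be bounded and let $A$ satisfy G\r{a}rding's inequality in $\R^d$. Let $\delta(A,\Omega)$ be the sum of the limiting mean oscillations, at small scales, of $A$ and of the unit normal; see \cite[Section~1.1.1]{Bar17}. By \cite[Theorem~8.1]{MMS10}, in the form derived in \cite[Section~5]{Bar17}, there is a $c>0$ such that the Dirichlet problem is well posed if $1<p<\infty$ and $\delta(A,\Omega)<c\min(s,1-s,1/p,1-1/p)^2$. Taking $\q_-=(\varepsilon,1-\varepsilon)$ and $\q_+=(1-\varepsilon,\varepsilon)$ gives the following.

\begin{cor}
If $0<\varepsilon<1/2$ and $\delta(A,\Omega)<c\varepsilon^2$, then the Dirichlet problem is well posed whenever $\varepsilon\le s\le1-\varepsilon$, $0<p\le\infty$ and $d\varepsilon-n\le s-n/p\le1-d\varepsilon$.
\end{cor}

In \cite[Section~1.1.1]{Bar17} this range, with strict inequalities, is obtained under the further assumption that the Lipschitz constant of $\Omega$ is small.

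Taking $q_\pm=2$ shows that weighted $L^2$ estimates alone give a two dimensional range of exponents, for any $A$ and $\Omega$.

\begin{cor}
If the problem is compatibly well posed for $p=2$ and all $0<s<1$, then it is well posed at every $(s,1/p)\in\PP$ with
\begin{equation*}
\frac12-\frac1n<\frac1p-\frac sn<\frac12.
\end{equation*}
\end{cor}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} translates well posedness into identities between matrices. This requires a projection onto gradients, which is constructed in Section~\ref{sec:projection}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Place the origin on $\partial\Omega$. Let $\mathcal G$ be a decomposition of $\Omega$ into dyadic Whitney cubes with $2\diam Q\le\dist(Q,\partial\Omega)\le C\diam Q$. Write $X_\p=L^{p,s}_{av}(\Omega)$. We use the equivalent quasi-norm (see \cite[Section~3]{Bar16b})
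\begin{equation*}
\|H\|_\p=\bigl\|\bigl(\ell(Q)^{1-d/2-\omega(\p)}\|H\|_{L^2(Q)}\bigr)_{Q\in\mathcal G}\bigr\|_{\ell^p}.
\end{equation*}
Its $\min(1,p)$th power is subadditive, so geometrically decaying series converge in~$X_\p$. The exponents belonging to points $\p$ and $\q$ are called $p$ and $q$. Let $\FF$ be the space of $L^2$ arrays supported in finitely many Whitney cubes. If $\p'=(1,1)-\p^\flat$, then $\p''=\p^\flat$, and by duality of sequence spaces
\begin{equation}\label{eqn:duality}
\|G\|_{\p'}=\sup\{|\langle G,H\rangle|:H\in\FF,\ \|H\|_\p\le1\}.
\end{equation}

A \emph{matrix} $M$ is a family of bounded operators $M_{QR}:L^2(R)\to L^2(Q)$, where $Q,R\in\mathcal G$. It acts on $\FF$. We write $\|M\|_{\p\to\q}$ for the quasi-norm of this action, and $\|M\|_\p$ if $\p=\q$. If $\|M\|_{\p\to\q}<\infty$, then $M$ extends to $X_\p$ with the same bound by the formula $\langle G,MH\rangle=\langle M^*G,H\rangle$, $G\in\FF$. This formula does not depend on $\p$ or~$\q$. If $p<\infty$, every bounded operator on $X_\p$ arises in this way. If $p=\infty$, we obtain exactly the adjoints of bounded operators on $X_{\p'}$. In both cases the matrices bounded on $X_\p$ form an algebra.

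By \eqref{eqn:duality},
\begin{equation}\label{eqn:flat}
\|M\|_{\p^\flat}\le\|M^*\|_{\p'}\le\|M\|_\p.
\end{equation}
Also, the set $\{\p:\|M\|_\p<\infty\}$ is convex. This is the Riesz--Thorin theorem for weighted $\ell^p$ sums of Hilbert spaces, which is valid for $0<p\le\infty$.

We now divide $\Omega\times\Omega$ into blocks. If $U\subset\R^d$ is a dyadic cube of side $r$ and $a\ge0$, let $U_a$ be the union of the Whitney cubes $Q\subset U$ with $\ell(Q)=2^{-a}r$. Let $U$ and $W$ be dyadic cubes of side $r$ that do not touch, but whose parents touch. If $U_a\times W_b$ is nonempty, we call it a \emph{far block} of type $(a,b)$ and scale $r$. A product $Q\times R$ of Whitney cubes lies in at most one far block. If it lies in none, then the smaller cube lies in the triple of the larger, and so $\ell(Q)\approx\ell(R)$. We then call $Q\times R$ a \emph{near block}, of type $(0,0)$ and scale $\ell(Q)$. In any block of scale $r$ we have $\diam(Q\cup R)\approx r$.

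Because $\partial\Omega$ is Lipschitz, $U_a$ consists of at most $C2^{an}$ Whitney cubes. Likewise, at most $C(1+\rho/r)^n$ blocks of a given type and of scale $r$ have a factor that meets a given ball of radius $\rho$. Each Whitney cube occurs in boundedly many blocks of each type. Hence, if the $M_i$ are the restrictions of $M$ to $\nu$ blocks of one type, H\"older's inequality gives
\begin{equation}\label{eqn:sum}
\Bigl\|\sum_iM_i\Bigr\|_{\p\to\q}\le C\nu^{(1/q-1/p)_+}\sup_i\|M_i\|_{\p\to\q}.
\end{equation}
If $p\le q$, we may take $\nu=\infty$ and omit the power of $\nu$.

We call $M$ \emph{almost diagonal} if
\begin{equation*}
\|M_{QR}\|\le C\,\ell(Q)^{d/2}\ell(R)^{d/2}\diam(Q\cup R)^{-d}.
\end{equation*}
This holds if $M$ is bounded on $L^2(\Omega)$ and has a kernel that is $O(|x-y|^{-d})$ off the diagonal.

\begin{lem}\label{lem:blocks}
Let $\p,\q\in\PP$ and $\beta(\p,\q)=\max\bigl(s(\q)-s(\p),\,\omega(\q)-\omega(\p)\bigr)$. If $U$ has side $r$, then
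\begin{align}
\|\1_{U_a}H\|_\q&\le Cr^{\omega(\p)-\omega(\q)}2^{a\beta(\p,\q)}\|H\|_\p,\label{eqn:slice}\\
\sum_{Q\subset U_a}\ell(Q)^{d/2}\|H\|_{L^2(Q)}&\le Cr^{n+\omega(\p)}2^{-as(\p^\flat)}\|H\|_\p.\label{eqn:L1}
\end{align}
If $M$ is almost diagonal, then its restriction $M_0$ to a block of type $(a,b)$ and scale $r$ satisfies
\begin{equation}\label{eqn:block}
\|M_0\|_{\p\to\q}\le Cr^{\omega(\p)-\omega(\q)}2^{-a(1-s(\q))-bs(\p^\flat)},
\end{equation}
and $M$ is bounded on every $X_\p$. The constants are locally uniform in $\p$ and $\q$.
\end{lem}

\begin{proof}
The first two bounds are H\"older's inequality for sums of $C2^{an}$ terms, since
\begin{equation*}
\beta(\p,\q)=\omega(\q)-\omega(\p)+n(1/q-1/p)_+,\qquad s(\p^\flat)=n+\omega(\p)-n(1-1/p)_+.
\end{equation*}
By \eqref{eqn:L1}, $\|M_0H\|_{L^2(Q)}\le C\ell(Q)^{d/2}r^{\omega(\p)-1}2^{-bs(\p^\flat)}\|H\|_\p$ for each of the $C2^{an}$ relevant cubes $Q$. This gives \eqref{eqn:block}. Finally, take $\q=\p$, apply \eqref{eqn:sum} and sum over $a$ and~$b$.
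\end{proof}

Let $Y=L^1(\Omega,(1+|x|)^{-d}dx)\cap L^2_{loc}(\Omega)$. By \eqref{eqn:L1},
\begin{equation}\label{eqn:growth}
\int_{\Omega\cap B(0,\rho)}|H|\le C\rho^{n+\omega(\p)}\|H\|_\p.
\end{equation}
Since $n+\omega(\p)<d$, we have $X_\p\subset Y$. The same two bounds show that a sequence which is bounded in $X_\p$ and converges in each $L^2(Q)$ converges in $Y$.

Let $V$ be the closed subspace of $Y$ consisting of the gradients $\nabla^mu$, where in the Dirichlet case we require $\Tr\nabla^{m-1}u=0$. Put
\begin{equation*}
V_\p=V\cap X_\p,\qquad Z_\p=\{H\in X_\p:\langle\nabla^m\varphi,H\rangle=0\text{ for all }\varphi\in\TT\}.
\end{equation*}
The problem is to find $f\in V_\p$ with $Af-H\in Z_\p$.

\begin{lem}\label{lem:projection}
There is an almost diagonal matrix $P$ such that, for every $\p\in\PP$, $P$ is a projection of $X_\p$ onto $V_\p$ and the kernel of $P^*$ in $X_\p$ is $Z_\p$.
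\end{lem}

The proof is given in the next section. We use the lemma in the following way.

\begin{lem}\label{lem:matrix}
The problem is well posed at $\p$ if and only if there is a matrix $T$, bounded on $X_\p$, such that
\begin{equation}\label{eqn:T}
PT=T=TP^*,\qquad P^*AT=P^*,\qquad TAP=P.
\end{equation}
In this case $\nabla^mu=TH$, and the problem is compatibly well posed on
\begin{equation*}
\mathcal R(T)=\{\q\in\PP:\|T\|_\q<\infty\}.
\end{equation*}
Moreover, the problem for $A^*$ is well posed at $\p'$, with matrix $T^*$.
\end{lem}

\begin{proof}
If \eqref{eqn:T} holds, then $TH$ is a solution. If $f=Pf$ and $P^*Af=0$, then $f=TAf=TP^*Af=0$, so solutions are unique.

Conversely, well posedness means that $P^*A:\ran P\to\ran P^*$ is an isomorphism, and then the operator $T=(P^*A)^{-1}P^*$ satisfies \eqref{eqn:T}. If $p=\infty$, this isomorphism is the adjoint of $P^*A^*:\ran P\to\ran P^*$ in $X_{\p'}$. The latter map is then an isomorphism too, so $T$ is an adjoint. Thus $T$ is a matrix in all cases.

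The identities \eqref{eqn:T} may be checked on $\FF$. They therefore hold on $X_\q$ for each $\q\in\mathcal R(T)$. The last assertion follows by taking adjoints and using \eqref{eqn:flat}.
\end{proof}

We call $T$ the \emph{solution matrix} at $\p$. The solutions at two points are compatible exactly when the solution matrices are equal.

\section{Proof of Lemma~\ref{lem:projection}}\label{sec:projection}

In this section ``polynomial'' means a polynomial of degree less than $m$, and arrays on $\Omega$ are extended by zero. Fix $\chi\in C_0^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$, and let $\chi_\rho=\chi(\cdot/\rho)$.

\subsection{A reduction}
We first note that $\nabla^m\TT$ is dense in $V$. Let $\nabla^mu\in V$. In the Dirichlet case, since $\partial\Omega$ is connected, we may subtract a polynomial so that the zero extension of $u$ lies in $W^{m,1}_{loc}(\R^d)$. If $\Omega$ is unbounded, replace $u$ by
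\begin{equation}\label{eqn:cutoff}
u_\rho=\pi_\rho+\chi_\rho(u-\pi_\rho),
\end{equation}
where $\pi_\rho$ is the polynomial given by the Poincar\'e inequality. For the Dirichlet problem above a graph we may take $\pi_\rho=0$. The terms of $\nabla^mu_\rho$ in which $\chi_\rho$ is differentiated vanish for $|x|<\rho$, and have $L^1(\Omega)$ norm at most $C\int_{\Omega\cap B(0,C\rho)}|\nabla^mu|=o(\rho^d)$. So $\nabla^mu_\rho\to\nabla^mu$ in $Y$. Local translation and mollification complete the approximation.

It suffices to find an almost diagonal $P$ with the following properties.
\begin{enumerate}
\item[(a)] $P\nabla^m\varphi=\nabla^m\varphi$ for all $\varphi\in\TT$.
\item[(b)] If $G\in C_0^\infty(\Omega)$, then $PG=\nabla^mv$ in $\Omega$ for some $v\in C^\infty(\R^d)$, with $\supp v\subset\Omega$ in the Dirichlet case, and $|\nabla^mv|+|P^*G|\le C_G(1+|x|)^{-d}$.
\end{enumerate}
Indeed, by (b) the functional $H\mapsto\langle P^*G,H\rangle$ is continuous on $Y$. So (a) and density show that $P$ is the identity on $V_\p$. By (b) and approximation, $P\FF\subset V$. If $H_j\in\FF$ are truncations of $H\in X_\p$, then $PH_j$ is bounded in $X_\p$, and it converges to $PH$ in each $L^2(Q)$ by almost diagonality and \eqref{eqn:L1}. Hence $PH\in V_\p$.

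If $P^*H=0$ and $\varphi\in\TT$, then $\nabla^m\varphi\in X_{\p'}$ and $\langle\nabla^m\varphi,H\rangle=\langle\nabla^m\varphi,P^*H\rangle=0$ by (a). Conversely, let $H\in Z_\p$, and let $G$ and $v$ be as in (b). Define $v_\rho$ by \eqref{eqn:cutoff}, using the Taylor polynomial of $v$ at a point of $\partial B(0,\rho)$, chosen outside $\overline\Omega$ if possible. For large $\rho$ we have $v_\rho\in\TT$ and $|\nabla^mv_\rho|\le C(1+|x|)^{-d}$. By dominated convergence, $\langle G,P^*H\rangle=\lim\langle\nabla^mv_\rho,H\rangle=0$.

\subsection{Graph domains}
We use Sobolev's representation with kernels supported in a cone. Let $\vartheta$ be smooth on the unit sphere with integral $1$, and let
\begin{equation*}
K_\alpha(y)=\frac m{\alpha!}\,\frac{y^\alpha}{|y|^d}\,\vartheta\Bigl(\frac y{|y|}\Bigr),\qquad K*H=\sum_{|\alpha|=m}K_\alpha*H_\alpha.
\end{equation*}
Taylor's formula along rays gives $K*\nabla^m\varphi=\varphi$ for $\varphi\in C^\infty_0(\R^d)$. The distribution $\nabla^mK$ is homogeneous of degree $-d$ and smooth away from $0$. So $PH=\1_\Omega\nabla^mK*H$ is bounded on $L^2$ and almost diagonal.

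For the Dirichlet problem, let $K$ be supported in a narrow upward cone. Then $K*G$ is supported in $\Omega$ if $G\in C_0^\infty(\Omega)$. For the Neumann problem, use a narrow downward cone. Then the values of $K*\nabla^m\varphi$ in $\Omega$ depend only on the values of $\nabla^m\varphi$ in $\Omega$. In both cases (a) and (b) follow.

\subsection{Domains with compact boundary}
Cover $\partial\Omega$ by finitely many small balls $O_j$, $j\ge1$, centered on $\partial\Omega$, with truncated cones $\mathcal C_j$ such that
\begin{equation*}
(O_j\cap\Omega)+\mathcal C_j\subset\Omega,\qquad (O_j\setminus\Omega)-\mathcal C_j\subset\R^d\setminus\Omega.
\end{equation*}
Multiplying a kernel as above by a cutoff gives $K_j$ supported in $\mathcal C_j$, and a smooth $\psi_j$ supported in $\mathcal C_j\setminus\{0\}$, with
\begin{equation}\label{eqn:local}
\varphi=K_j*\nabla^m\varphi+\psi_j*\varphi\quad\text{for all smooth }\varphi.
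\end{equation}
By shrinking the balls before passing to a finite cover, we also arrange that $O_j-\supp\psi_j$ is disjoint from $\Omega$. Choose $\eta_j\in C_0^\infty(O_j)$ with sum $1$ near $\partial\Omega$, and let $\eta_0=\1_\Omega(1-\sum_{j\ge1}\eta_j)$.

Consider the Dirichlet problem. Let $\pi w$ be the Taylor polynomial of $w$, averaged against a smooth bump supported outside $\overline\Omega$. Define
\begin{equation*}
P_DH=\nabla^m\Bigl(\sum_{j\ge1}\eta_j\,K_j*H+\eta_0\,(I-\pi)(K*H)\Bigr).
\end{equation*}
If $\varphi\in\TT$, then $\psi_j*\varphi=0$ on $O_j$, $\pi\varphi=0$, and $K*\nabla^m\varphi-\varphi$ is a polynomial. This gives (a). The terms involving $K_j$ and the term $\eta_0\nabla^mK*H$ are bounded on $L^2$ and have kernels $O(|x-y|^{-d})$. In the other terms $x$ lies in the compact set $\supp\nabla\eta_0$. Their kernels are $O(|x-y|^{1-d})$ for bounded $y$, and are $O(|y|^{-d})$ for large $y$ because $I-\pi$ annihilates polynomials. Thus $P_D$ is almost diagonal. If $G\in C^\infty_0(\Omega)$, the function in parentheses is smooth and supported in $\Omega$, and $P_D^*G$ is a sum of convolutions with $C_0^\infty$ functions. Together with the kernel bounds, this gives (b).

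Now consider the Neumann problem. Let $\widetilde K_j$ and $\widetilde\psi_j$ satisfy \eqref{eqn:local} and be supported in $-\mathcal C_j$. Let $\Omega_0$ be the intersection of $\Omega$ with a large ball. Sobolev's representation \cite[Section~1.1.10]{Maz11}, applied in finitely many overlapping star-shaped subdomains, gives a bounded linear map $\Lambda:L^1(\Omega_0)\to L^1(\Omega_0)$ such that $\pi_\varphi=\varphi-\Lambda\nabla^m\varphi$ is a polynomial on $\Omega_0$ for all smooth $\varphi$. Let $\zeta$ be smooth, supported in $\Omega$, and equal to $1$ on $\supp\eta_0$. Define
\begin{equation*}
P_1H=\nabla^m\sum_{j\ge1}\eta_j\bigl(\widetilde K_j*H+\widetilde\psi_j*\Lambda H\bigr),\qquad P=P_1+P_D\,\zeta\,(I-P_1).
\end{equation*}
By \eqref{eqn:local}, $(I-P_1)\nabla^m\varphi=\nabla^m(\eta_0(\varphi-\pi_\varphi))$ in $\Omega$. This is the gradient of a Dirichlet test function, so (a) holds.

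As before, $P_1$ is almost diagonal. We have $\zeta P_1=\zeta_1P_1$ for some $\zeta_1\in C_0^\infty(\Omega)$, so only finitely many intermediate cubes $Q'$ occur in the product $P_D\zeta_1P_1$. For these cubes $\diam(Q\cup R)\le C\diam(Q\cup Q')\diam(Q'\cup R)$. Hence $P$ is almost diagonal. Finally, $\zeta(I-P_1)$ and $\zeta_1P_D^*$ preserve $C_0^\infty(\Omega)$, and $P_1^*$ maps this space to bounded functions with bounded support. So (b) follows from the Dirichlet case. This proves Lemma~\ref{lem:projection}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $T$ be a solution matrix. We first show that $s$ may always be varied slightly.

\begin{lem}\label{lem:open}
If $\p\in\mathcal R(T)$, then $\p+(t,0)\in\mathcal R(T)$ for all small real $t$.
\end{lem}

\begin{proof}
For a matrix $M$ and $z\in\mathbb C$, let $M(z)$ have entries $(\ell(R)/\ell(Q))^zM_{QR}$. Then $\|M(z)\|_\p=\|M\|_{\p+(\re z,0)}$ and $A(z)=A$. On a block of type $(a,b)$ we have $|\log(\ell(R)/\ell(Q))|\le C+a+b$. So by \eqref{eqn:sum} and \eqref{eqn:block}, the projections $P(z)$ and $P^*(z)$ are power series whose $k$th coefficients have norm at most $C^{k+1}$ on $X_\p$. Such series are closed under products, and under inversion when the constant term is~$I$.

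We use the standard similarity between nearby projections. Let
\begin{equation*}
\Phi_z=P(z)P+(I-P(z))(I-P),
\end{equation*}
so that $\Phi_0=I$ and $\Phi_zP=P(z)\Phi_z$. Define $\Psi_z$ in the same way from $P^*$. For small $z$ put
\begin{equation*}
A_z=\Psi_z^{-1}A\Phi_z,\qquad \widetilde T_z=T\bigl(I+(A_z-A)T\bigr)^{-1}=\bigl(I+T(A_z-A)\bigr)^{-1}T.
\end{equation*}
These two formulas show that $\widetilde T_z$ satisfies \eqref{eqn:T} with $A_z$ in place of $A$. Hence $T_z=\Phi_z\widetilde T_z\Psi_z^{-1}$ satisfies \eqref{eqn:T} with $P(z)$ and $P^*(z)$ in place of $P$ and $P^*$.

Such identities have at most one bounded solution. Indeed, in the notation of \eqref{eqn:T}, any two solutions satisfy $T_1=T_1P^*AT_2=T_1APT_2=T_2$. For imaginary $z$, the matrix $T(z)$ is a bounded solution, and so $T_z=T(z)$. The entries of both sides are holomorphic, so $T_z=T(z)$ for all small $z$. In particular $\|T(t)\|_\p<\infty$.
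\end{proof}

The next estimate replaces the hypothesis on subdomains in \cite{Bar17}.

\begin{lem}\label{lem:far}
Let $\q_-\prec\q_+$ be points of $\mathcal R(T)$. If $U_a\times W_b$ is a far block of scale~$\rho$, then
\begin{equation*}
\|\1_{U_a}T\1_{W_b}\|_{\q_-\to\q_+}\le C\rho^{\omega(\q_-)-\omega(\q_+)},
\end{equation*}
where $C$ does not depend on the block.
\end{lem}

\begin{proof}
Let $\eta$ be equal to $\eta_Q=(1-\dist(x_Q,U)/\rho)_+$ on each $Q\in\mathcal G$, where $x_Q$ is the center of $Q$. Put $\ad M=\eta M-M\eta$. This is a derivation, $\ad A=0$, and $\ad^kM$ has entries $(\eta_Q-\eta_R)^kM_{QR}$. Since $\eta=1$ on $U_a$ and $\eta=0$ on $W_b$, the matrices $T$ and $\ad^dT$ agree on the block. It thus suffices to bound $\ad^dT$.

We claim that if $M$ is almost diagonal and $k\ge1$, then
\begin{equation}\label{eqn:gain}
\|\ad^kM\|_{\p\to\q}\le C\rho^{\omega(\p)-\omega(\q)}\quad\text{whenever }0<\omega(\q)-\omega(\p)<k.
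\end{equation}
On a block of scale $r$ we have $|\eta_Q-\eta_R|\le C\min(1,r/\rho)$. This difference vanishes on all but $C(1+\rho/r)^n$ blocks of scale $r$ and of a given type. Apply \eqref{eqn:sum} and \eqref{eqn:block}, and sum over the types. The blocks of scale $r$ contribute at most
\begin{equation*}
Cr^{\omega(\p)-\omega(\q)}\quad\text{if }r\ge\rho,\qquad C\rho^{\omega(\p)-\omega(\q)}(r/\rho)^{k-\beta(\p,\q)}\quad\text{if }r<\rho.
\end{equation*}
Since $s(\q)-s(\p)<1$, we have $\beta(\p,\q)<k$. Summing over dyadic $r$ proves \eqref{eqn:gain}.

Apply $\ad$ to $P^*AT=P^*$ and multiply on the left by $T$. This gives
\begin{equation*}
TA\ad T=T(\ad P^*)(I-AT).
\end{equation*}
Apply $\ad$ to $T=PT$ and use $(I-TA)P=0$. This gives
\begin{equation*}
(I-TA)\ad T=(I-TA)(\ad P)T.
\end{equation*}
Adding the two identities,
\begin{equation*}
\ad T=(I-TA)(\ad P)T+T(\ad P^*)(I-AT).
\end{equation*}
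By the Leibniz rule and induction, $\ad^dT$ is a finite linear combination of products of $T$, $A$, $\ad^kP$ and $\ad^kP^*$, $k\ge1$. In each product the orders $k$ add up to $d$.

Let $\q_j=\q_-+(j/d)(\q_+-\q_-)$ for $0\le j\le d$. By convexity, $T$ is bounded on each $X_{\q_j}$, as is $A$. Since $-n<\omega<1$ on $\PP$, we have $0<\omega(\q_{j+k})-\omega(\q_j)<k$. So by \eqref{eqn:gain}, a factor of order $k$ maps $X_{\q_j}$ to $X_{\q_{j+k}}$ with norm at most $C\rho^{\omega(\q_j)-\omega(\q_{j+k})}$. Reading each product from right to left, we see that it maps $X_{\q_-}$ to $X_{\q_+}$ with the required bound.
\end{proof}

\begin{lem}\label{lem:between}
If $\q_\pm\in\mathcal R(T)$, $\p\in\PP$ and $\q_-\prec\p\prec\q_+$, then $\p\in\mathcal R(T)$.
\end{lem}

\begin{proof}
There is an $\varepsilon>0$ with $\beta(\q_+,\p)\le-\varepsilon$ and $\beta(\p,\q_-)\le-\varepsilon$. On a far block of scale $\rho$, the bound \eqref{eqn:slice} and Lemma~\ref{lem:far} give
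\begin{align*}
\|\1_{U_a}T\1_{W_b}H\|_\p
&\le C\rho^{\omega(\q_+)-\omega(\p)}2^{-\varepsilon a}\|\1_{U_a}T\1_{W_b}H\|_{\q_+}\\
&\le C\rho^{\omega(\q_-)-\omega(\p)}2^{-\varepsilon a}\|\1_{W_b}H\|_{\q_-}
\le C2^{-\varepsilon(a+b)}\|H\|_\p.
\end{align*}
On a near block, $\|T_{QR}\|\le C$ because $T$ is bounded on $X_{\q_-}$ and $\ell(Q)\approx\ell(R)$. By \eqref{eqn:sum}, the blocks of type $(a,b)$ together have norm at most $C2^{-\varepsilon(a+b)}$ on $X_\p$. Sum over $a$ and $b$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $T$ be the common solution matrix on $F$. The set $\mathcal R(T)$ is convex, and it contains $F^\flat$ by \eqref{eqn:flat}. If $\p\in\widehat F$, then $\q_-\preceq\p\preceq\q_+$ for some $\q_\pm\in\mathcal R(T)$. By Lemma~\ref{lem:open} we may replace $\q_\pm$ by $\q_\pm\pm(t,0)$ for a small $t>0$, which makes both relations strict. By Lemma~\ref{lem:between}, $\mathcal R(T)$ contains a neighborhood of $\p$ in $\PP$. Lemma~\ref{lem:matrix} now gives the first assertion.

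It remains to show that compatibility is automatic if $\Omega$ is bounded and $\q_-\preceq\q_+$. By Lemma~\ref{lem:open} we may assume $\q_-\prec\q_+$ without changing the two solution matrices. Cover $\Omega$ by finitely many dyadic cubes of side larger than $\diam\Omega$, and sum \eqref{eqn:slice} over $a$. This gives $X_{\q_+}\subset X_{\q_-}$. A solution at $\q_+$ is thus a solution at $\q_-$, and uniqueness at $\q_-$ gives compatibility. This completes the proof.

\begin{rmk}\label{rmk:components}
The sets $\mathcal R(T)$ belonging to different solution matrices are disjoint, relatively open and convex. They are therefore the connected components of the set of all points at which the problem is well posed.
\end{rmk}

\begin{rmk}\label{rmk:exterior}
In \cite{Bar17} the exterior Dirichlet problem is tested only against $C_0^\infty(\Omega)$. If $\varphi\in\TT$, $H\in X_\p$ and $\rho$ is large, then \eqref{eqn:growth} gives
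\begin{equation*}
|\langle\nabla^m(\varphi-\chi_\rho\varphi),H\rangle|\le C_\varphi\,\rho^{n+\omega(\p)-1}\|H\|_\p.
\end{equation*}
So the two formulations agree when $\omega(\p)<1-n$. This covers the point $\q_-$ of \cite[Theorem~1.8]{Bar17} and all points with $p\le1$. The hypotheses made there at $\q_+$ imply that the solution matrix at $\q_-$ is bounded on $X_{\q_+}$, which is all that Lemma~\ref{lem:matrix} requires. Thus Theorem~\ref{thm:main} yields well posedness in \eqref{eqn:triangle} in this case as well.
\end{rmk}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Now $\Omega=\R^d_+$. Let $\mathcal G$ consist of the dyadic cubes of side $\ell$ in the slabs $2d\ell\le x_d\le4d\ell$. For a dyadic cube $\Delta\subset\R^n$ of side $\ell$, let $Q_\Delta=\Delta\times[2d\ell,(2d+1)\ell]$. A \emph{similarity} is a map $x\mapsto2^jx+(y,0)$, acting unitarily on $L^2(\Omega)$. A superscript $t$ denotes the transpose, without conjugation. For $0\le\tau\le n$ let
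\begin{equation*}
h_\tau(\p)=(s-1/2)-\tau(1/p-1/2).
\end{equation*}
We first construct a nonlocal operator that is invertible on one side of a line $h_\tau=\gamma$ and not on the other. We then approximate it by a Schur complement of a differential system.

\subsection{The model operator}

\begin{lem}\label{lem:model}
Let $0\le\tau\le n$ and $\gamma\ne0$. There is a matrix $k$, acting on arrays with $N=2$ and real if $\gamma>0$, with the following properties.
\begin{enumerate}
\item $k=\sum_\Delta k\1_{Q_\Delta}$. Each term has finite rank and takes values supported in the union $Q^+_\Delta$ of $Q_\Delta$ and the cubes $Q_{\Delta'}$, $\Delta'$ a child of $\Delta$. Up to similarity there are at most two nonzero terms.
\item $M=I+k-k^t$ maps $V_\p$ to itself. If $h_\tau(\p)<\gamma$, it is invertible on $V_\p$, and the inverse is given by a matrix independent of $\p$. If $h_\tau(\p)>\gamma$, it is bounded below on $V_\p$ and is not surjective. The bounds are locally uniform in $\p$.
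\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa=1-\tau/n$. Form a tree of dyadic cubes with root $\Delta_0=[0,1]^n$ as follows. If $\lfloor(j+1)\kappa\rfloor>\lfloor j\kappa\rfloor$, the successors of a cube of generation $j$ are all its $2^n$ children. Otherwise its only successor is the child at its lowest corner. Let $\nu_\Delta$ be the number of successors of $\Delta$. The number of descendants of any cube after $j$ generations is comparable to $2^{(n-\tau)j}$.

Let $e_{\Delta_0}$ be the $m$th gradient of a real smooth function supported in the interior of $Q_{\Delta_0}$, normalized in $L^2$. Let $e_\Delta$ be its image in $Q_\Delta$ under a similarity. Write $e\otimes e'$ for the map $H\mapsto e\int e'\cdot H$. Summing over the tree, set
\begin{equation*}
E=\sum_\Delta e_\Delta\otimes e_\Delta,\qquad S=\sum_\Delta\nu_\Delta^{-1/2}\sum_{\Delta'\text{ a successor of }\Delta}e_{\Delta'}\otimes e_\Delta.
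\end{equation*}
Then $E$, $S$ and $S^t$ map $X_\p$ into $V_\p$, and $S=ESE$ and $S^tS=E=E^2$. If $\Delta$ has $\nu$ descendants after $j$ generations, then
\begin{equation*}
\|S^je_\Delta\|_\p=\nu^{1/p-1/2}\,2^{j(\omega(\p)-1+d/2)}\|e_\Delta\|_\p\approx2^{jh_\tau(\p)}\|e_\Delta\|_\p.
\end{equation*}
For fixed $j$ these arrays have disjoint supports. Hence
\begin{equation}\label{eqn:shift}
\|S^jf\|_\p\approx2^{jh_\tau(\p)}\|Ef\|_\p\quad\text{uniformly in }j\ge1.
\end{equation}

Let $\theta=2^{-\gamma}$, and choose $\mu\in\mathbb C$ with $2\mu^2=\theta/(1-\theta)$. Then $\mu$ is real if $\gamma>0$. Put
\begin{equation*}
k=\begin{pmatrix}-\mu^2S&0\\-\mu(E-S)&0\end{pmatrix},\quad\text{so that}\quad
M=\begin{pmatrix}I+\mu^2(S^t-S)&\mu(E-S^t)\\-\mu(E-S)&I\end{pmatrix}.
\end{equation*}
Property (1) is clear. The Schur complement of the lower right entry of $M$ is
\begin{equation*}
I+\mu^2(S^t-S)+\mu^2(E-S^t)(E-S)=I+2\mu^2(E-S)=(I+2\mu^2E)(I-\theta S).
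\end{equation*}
The factor $I+2\mu^2E$ is invertible, so it suffices to prove (2) for $I-\theta S$.

If $h_\tau(\p)<\gamma$, the Neumann series converges by \eqref{eqn:shift}. Suppose $h_\tau(\p)>\gamma$, and let $g=(I-\theta S)f$. Then $(I-E)f=(I-E)g$ and $\theta^jS^jf=f-\sum_{i<j}\theta^iS^ig$. Thus
\begin{equation*}
2^{j(h_\tau(\p)-\gamma)}\|Ef\|_\p\le C\|Ef\|_\p+C_j\|g\|_\p,
\end{equation*}
with $C$ independent of $j$. Choosing $j$ large gives $\|f\|_\p\le C\|g\|_\p$. Finally, if $g=e_{\Delta_0}$, then the part of $f$ in generation $j$ must be $\theta^jS^je_{\Delta_0}$. Its norm tends to infinity, so $e_{\Delta_0}$ is not in the range.
\end{proof}

\subsection{Realization by a differential system}

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $V_\e$. It is real and symmetric, and it acts on each of the $N$ components separately. Let $\Pi(x,y)$ be its kernel when $N=1$.

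\begin{lem}\label{lem:Pi}
The matrix $\Pi$ is almost diagonal, and $\Pi(x,y)\ne0$ for almost every $(x,y)$. The problem for $A$ is well posed at $\p$ if and only if $\Pi A$ is invertible on $V_\p$.
\end{lem}

\begin{proof}
We use the classical interior and boundary regularity for coercive forms with constant coefficients \cite[Section~9]{Agm65}. It gives
\begin{equation*}
\|\Pi H\|_{L^\infty(\Omega\cap B(x,r))}\le Cr^{-d/2}\|\Pi H\|_{L^2(\Omega\cap B(x,2r))}
\end{equation*}
whenever $x\in\Omega$ and $H=0$ in $B(x,2r)$. Let $r=|x-y|/5$, and let $G$ be supported in $B(x,r)$. By the dual of this estimate, $\|\Pi G\|_{L^2(\Omega\cap B(y,2r))}\le Cr^{-d/2}\|G\|_{L^1}$. Applying the estimate once more, at $y$, gives $|\Pi(y,x)|\le C|x-y|^{-d}$. So $\Pi$ is almost diagonal.

Since $Z_\e=V_\e^\perp$, $\Pi$ is the solution matrix for $A=I$. By Lemmas~\ref{lem:blocks} and~\ref{lem:matrix}, it projects $X_\p$ onto $V_\p$ along $Z_\p$ for every $\p$. This proves the last assertion.

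Off the diagonal, $\Pi(x,y)$ is annihilated by the elliptic operator $\sum_{|\alpha|=m}(\partial_x^{2\alpha}+\partial_y^{2\alpha})$. It is therefore real analytic on this connected set, and we need only show that it is not identically zero. Suppose that it is. Take $H$ supported in a closed ball in $\Omega$, with $\int H\ne0$. Then $\Pi H=\nabla^mu$ is supported in the same ball. So $u$ is a polynomial of degree less than $m$ outside the ball, and $\int\Pi H=0$. Testing against functions equal to monomials of degree $m$ near the ball gives $\int(H-\Pi H)=0$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:halfplane}
Let $0\le\tau\le n$ and $\gamma\ne0$. Let $F_-\subset\{h_\tau<\gamma\}$ and $F_+\subset\{h_\tau>\gamma\}$ be compact subsets of $\PP$. There are bounded coefficients $A$ for which the problem is compatibly well posed on $F_-$ and is not well posed at any point of $F_+$. If $\gamma>0$, then $A$ is real and pointwise elliptic.
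\end{lem}

\begin{proof}
Let $k$ and $M$ be as in Lemma~\ref{lem:model}, and let $\varepsilon>0$.

\emph{Step 1: one cube.} Consider the operators $D^t\Pi B$, where $B$ and $D$ are bounded matrix functions supported in disjoint compact subsets of $Q_\Delta$ and $Q_\Delta^+$, and $\Pi$ acts on one component. Their span is dense in the Hilbert--Schmidt operators from $L^2(Q_\Delta)$ to $L^2(Q^+_\Delta)$. Indeed, if a kernel is orthogonal to all of them, then the product of any of its entries with any entry of $\Pi(x,y)$ vanishes almost everywhere. By Lemma~\ref{lem:Pi} that kernel is zero.

A sum of $N_1$ such operators again has the form $D^t\Pi B$, with $\Pi$ acting on $N_1$ components. Since $\Pi$ commutes with similarities, we obtain matrix functions $B_\Delta$ and $D_\Delta$, supported in $Q_\Delta$ and $Q_\Delta^+$, with
\begin{equation*}
\|D_\Delta^t\Pi B_\Delta-k\1_{Q_\Delta}\|_{L^2\to L^2}\le\varepsilon,\qquad \|B_\Delta\|_\infty+\|D_\Delta\|_\infty\le C_\varepsilon.
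\end{equation*}
Here $N_1$ and $C_\varepsilon$ do not depend on $\Delta$. If $k$ is real, we take $B_\Delta$ and $D_\Delta$ real.

\emph{Step 2: all cubes.} Let $j_0$ be large. Join distinct dyadic cubes $\Delta$ and $\Delta'$ if
\begin{equation*}
\diam(Q_\Delta\cup Q_{\Delta'})^2\le2^{j_0}\ell(\Delta)\ell(\Delta').
\end{equation*}
This graph has bounded degree, so it has a proper coloring with finitely many colors. Give each color its own $N_1$ components. Let $B$ and $D$ be the sums of the $B_\Delta$ and the $D_\Delta$, each placed in the components of its color. These are bounded matrix functions, and
\begin{equation*}
D^t\Pi B-k=\sum_\Delta\bigl(D_\Delta^t\Pi B_\Delta-k\1_{Q_\Delta}\bigr)+\sum_{\substack{\Delta\ne\Delta'\\ \text{of the same color}}}D_\Delta^t\Pi B_{\Delta'}.
\end{equation*}
Let $\p\in F_-\cup F_+$. The first sum has norm at most $C\varepsilon$ on $X_\p$. The entries of the second sum are bounded by $2C_\varepsilon^2\|\Pi_{QR}\|$, and they vanish on blocks with $a+b<j_0-C$. By \eqref{eqn:sum} and \eqref{eqn:block}, its norm is at most $CC_\varepsilon^22^{-cj_0}$, where $C$ and $c>0$ do not depend on the number of components. The same bounds hold for the transposes. Thus, if $j_0$ is large, the operator
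\begin{equation*}
\widetilde M=I+\Pi(D^t\Pi B-B^t\Pi D)
\end{equation*}
satisfies $\|\widetilde M-M\|\le C\varepsilon$ on $V_\p$ for all $\p\in F_-\cup F_+$.

Choose $\varepsilon$ small. On $F_-$, $\widetilde M$ is inverted by a Neumann series whose terms do not depend on $\p$. On $F_+$, $\widetilde M$ is bounded below independently of $\varepsilon$. If it were surjective at some point of $F_+$, its inverse would be bounded independently of $\varepsilon$, and a Neumann series would invert $M$. Hence $\widetilde M$ is not invertible at any point of $F_+$.

\emph{Step 3: the coefficients.} Define
\begin{equation*}
\Gamma=\begin{pmatrix}D\\-B\end{pmatrix},\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad
A=\begin{pmatrix}I&\Gamma^t\\-\Gamma&J\end{pmatrix}\begin{pmatrix}I&0\\0&I-\delta J\end{pmatrix},
\end{equation*}
where $\delta>0$ and $\delta\|\Gamma\|_\infty^2\le1$. Put $A=I$ outside $\Omega$. The constant matrix $J$ acts only on the component index, and $J^2=-I$. So $J$ and $I-\delta J$ are automorphisms of $V_\p$. It follows that $\Pi A$ is invertible on $V_\p$ if and only if the Schur complement
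\begin{equation*}
I+\Pi\Gamma^tJ^{-1}\Pi\Gamma=\widetilde M
\end{equation*}
is invertible. The formula for $(\Pi A)^{-1}$ in terms of $\widetilde M^{-1}$ does not depend on $\p$. By Lemma~\ref{lem:Pi}, the problem is compatibly well posed on $F_-$ and is not well posed at any point of $F_+$.

If $\gamma>0$, then $A$ is real. The antisymmetric terms do not contribute to the real part of the quadratic form, and so
\begin{equation*}
\re\langle(\xi,\zeta),A(\xi,\zeta)\rangle\ge|\xi|^2+\delta|\zeta|^2-\delta\|\Gamma\|_\infty|\xi||\zeta|\ge\tfrac12\bigl(|\xi|^2+\delta|\zeta|^2\bigr).\qedhere
\end{equation*}
\end{proof}

\subsection{Completion of the proof}

A direct sum of systems is well posed at a point exactly when each summand is. By compactness of $F_1$ and Theorem~\ref{thm:main}, it suffices to find, for each $\p_0\notin\widehat F$, a system that is compatibly well posed on $F$ and is not well posed anywhere near $\p_0$.

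Up to additive constants, the functions $h_\tau$ are the convex combinations of $s$ and~$\omega$. In particular they are affine and nondecreasing for $\preceq$. Since $\p_0\notin\widehat F$, one of two cases occurs.

In the first case, the closed quadrant $\{\q\in\R^2:\p_0\preceq\q\}$ is disjoint from $\conv F$. Separating these convex sets gives $\tau\in[0,n]$ and $\gamma\ne0$ with
\begin{equation*}
\max_Fh_\tau<\gamma<h_\tau(\p_0).
\end{equation*}
Apply Lemma~\ref{lem:halfplane} with $F_-=F$ and with $F_+$ a small compact neighborhood of $\p_0$.

In the second case, $\{\q\in\R^2:\q\preceq\p_0\}$ is disjoint from $\conv F^\flat$. We now obtain $\tau$ and $\gamma\ne0$ with
\begin{equation*}
h_\tau(\p_0^\flat)\le h_\tau(\p_0)<-\gamma<\min_{F^\flat}h_\tau.
\end{equation*}
Let $\mathbf r=(\max_Fs,0)$ and $F_2=F^\flat\cup\{\mathbf r\}$. Every $\p\in F$ satisfies $\p^\flat\preceq\p\preceq\mathbf r$. Hence $F\subset\widehat{F_2}$ and $h_\tau>-\gamma$ on $F_2$. Since $h_\tau(\q')=-h_\tau(\q^\flat)$, we may apply Lemma~\ref{lem:halfplane} with $F_-=\{\q':\q\in F_2\}$ and with $F_+$ a small compact neighborhood of $\p_0'$. Let $A$ be the resulting coefficients. By Lemma~\ref{lem:matrix}, the problem for $A^*$ is compatibly well posed on $F_2$, and so on $F$ by Theorem~\ref{thm:main}. It is not well posed at any $\p$ near $\p_0$, since otherwise the problem for $A$ would be well posed at $\p'\in F_+$.

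Finally, if $\e\in\widehat F$, then $\min_{F^\flat}h_\tau\le h_\tau(\e)=0\le\max_Fh_\tau$. So $\gamma>0$ in both cases, and all the summands are real and pointwise elliptic. This proves Theorem~\ref{thm:sharp}.

\begin{rmk}\label{rmk:compatible}
Compatibility cannot be omitted in the half space, even for elliptic systems. Let $\e\prec\q$, $\tau=n$ and $0<\gamma<h_n(\q)$. In Lemma~\ref{lem:model}, replace the tree by the chain $[0,2^{-j}]^n$, $j\in\mathbb Z$. Then $S$ is invertible on the range of $E$, and \eqref{eqn:shift} holds there for all $j\in\mathbb Z$. On this range, $I-\theta S$ has inverse $\sum_{j\ge0}\theta^jS^j$ at $\e$ and inverse $-\sum_{j<0}\theta^jS^j$ at $\q$. For small $\varepsilon$, the construction of Lemma~\ref{lem:halfplane} therefore gives an elliptic system that is well posed at $\e$ and at $\q$, with different solution matrices. By Remark~\ref{rmk:components}, it fails to be well posed at some point of the segment from $\e$ to $\q$.
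\end{rmk}

\begin{thebibliography}{BMP26b}

\bibitem[Agm65]{Agm65} S. Agmon, \emph{Lectures on elliptic boundary value problems}, Van Nostrand, 1965.

\bibitem[AA18]{AA18} A. Amenta and P. Auscher, \emph{Elliptic boundary value problems with fractional regularity data: the first order approach}, Amer. Math. Soc., 2018; arXiv:1607.03852.

\bibitem[AM14]{AM14} P. Auscher and M. Mourgoglou, \emph{Boundary layers, Rellich estimates and extrapolation of solvability for elliptic systems}, arXiv:1306.4115.

\bibitem[Axe10]{Axe10} A. Axelsson, \emph{Non-unique solutions to boundary value problems for non-symmetric divergence form equations}, Trans. Amer. Math. Soc. \textbf{362} (2010), 661--672.

\bibitem[Bar16a]{Bar16a} A. Barton, \emph{Perturbation of well posedness for higher order elliptic systems with rough coefficients}, arXiv:1604.00062.

\bibitem[Bar16b]{Bar16b} A. Barton, \emph{Trace and extension theorems relating Besov spaces to weighted averaged Sobolev spaces}, arXiv:1604.00058.

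\bibitem[Bar17]{Bar17} A. Barton, \emph{Extrapolation of well posedness for higher order elliptic systems with rough coefficients}, arXiv:1708.05079.

\bibitem[BM16]{BM16} A. Barton and S. Mayboroda, \emph{Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces}, Mem. Amer. Math. Soc. \textbf{243} (2016), no.~1149.

\bibitem[BMP26a]{BMP26a} A. Barton, S. Mayboroda and A. Pacati, \emph{The Poisson problem in domains with Ahlfors regular boundary}, arXiv:2603.22067.

\bibitem[BMP26b]{BMP26b} A. Barton, S. Mayboroda and A. Pacati, \emph{The Dirichlet problem with boundary data of fractional smoothness in domains with Ahlfors regular boundary}, arXiv:2610.07225.

\bibitem[DK90]{DK90} B. E. J. Dahlberg and C. E. Kenig, \emph{$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains}, Analysis and partial differential equations, Dekker, 1990, 621--634.

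\bibitem[FJ90]{FJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem[GK10]{GK10} K. Gr\"ochenig and A. Klotz, \emph{Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, arXiv:0904.0386.

\bibitem[Jaf90]{Jaf90} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 461--476.

\bibitem[KM98]{KM98} N. Kalton and M. Mitrea, \emph{Stability results on interpolation scales of quasi-Banach spaces and applications}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3903--3922.

\bibitem[MM04]{MM04} S. Mayboroda and M. Mitrea, \emph{Sharp estimates for Green potentials on non-smooth domains}, Math. Res. Lett. \textbf{11} (2004), 481--492.

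\bibitem[Maz11]{Maz11} V. Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, 2011.

\bibitem[MMS10]{MMS10} V. Maz'ya, M. Mitrea and T. Shaposhnikova, \emph{The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients}, J. Anal. Math. \textbf{110} (2010), 167--239.

\bibitem[Mey92]{Mey92} Y. Meyer, \emph{Wavelets and operators}, Cambridge Univ. Press, 1992.

\bibitem[MC97]{MC97} Y. Meyer and R. Coifman, \emph{Wavelets: Calder\'on--Zygmund and multilinear operators}, Cambridge Univ. Press, 1997.

\bibitem[PV92]{PV92} J. Pipher and G. Verchota, \emph{The Dirichlet problem in $L^p$ for the biharmonic equation on Lipschitz domains}, Amer. J. Math. \textbf{114} (1992), 923--972.

\bibitem[She18]{She18} Z. Shen, \emph{Extrapolation for the $L^p$ Dirichlet problem in Lipschitz domains}, arXiv:1801.00828.

\bibitem[She20]{She20} Z. Shen, \emph{Weighted $L^2$ estimates for elliptic homogenization in Lipschitz domains}, arXiv:2004.03087.

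\bibitem[\v Sne74]{Sne74} I. Ja. \v Sne\u\i berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), 214--229.

\end{thebibliography}

\end{document}
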